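\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}

\begin{document}

\title[Green function in a half space]{Green function of an asymptotically stable random walk in a half space: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(x,y)$ be the Green function in a half space of a random walk in $\R^d$, $d\ge2$, attracted to a strictly stable law of index $\alpha\in(0,2]$. Denisov and Wachtel found the asymptotics of $G$ near the boundary for $\alpha<2$, assuming a pointwise bound on the law of the increments. We give an explicit condition on this law under which $G$ has exact asymptotics, uniformly from the boundary to the interior. The condition is also necessary when the limiting density is positive at the origin. The main tool is a local large deviation bound for the killed walk that needs no local assumption. As a by-product we characterise the walks satisfying the multivariate strong renewal theorem uniformly in the direction.
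\end{abstract}

\keywords{Random walk, exit time, Green function, strong renewal theorem, local large deviations}
\subjclass{Primary 60G50; Secondary 60J45, 60K05, 60F10}
\maketitle

\section{Introduction, main results and discussion}

\subsection{Notation and assumptions.}
Let $X(1),X(2),\ldots$ be independent copies of a vector $X=(X_1,\ldots,X_d)$, $d\ge2$, and put $S(n)=X(1)+\cdots+X(n)$. For $x_1\ge0$ and $y_1>0$ define
\begin{gather*}
\tau_x:=\min\{n\ge1:\ x_1+S_1(n)\le0\},\\
p_n(x,y):=\pr(x+S(n)\in y+\Delta,\ \tau_x>n),\qquad G(x,y):=\sum_{n\ge0}p_n(x,y),
\end{gather*}
where $\Delta=[0,1)^d$. We always write
\[
z=y-x,\qquad r=|z|.
\]
Our aim is to determine for which walks $G(x,y)$ behaves, as $r\to\infty$, in the way predicted by the scaling limit.

We assume that $S(n)/c_n$ converges in law to a strictly stable vector $\zeta$ of index $\alpha\in(0,2]$ which is not carried by a hyperplane, and that
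\[
\rho:=\pr(\zeta_1>0)\in(0,1).
\]
Let $g$ be the bounded continuous density of $\zeta$, and let $Z$ be the L\'evy process with $Z(1)\stackrel{d}{=}\zeta$. We take $c_n$ strictly increasing with $c_1=1$, and fix a continuous increasing function $A$ on $[1,\infty)$ with $A(c_n)=n$. It is regularly varying of index $\alpha$.

Two cases are treated together. In the \emph{lattice case} $X\in\Lambda:=\Z^d$, and $X$ is not carried by a coset of a proper subgroup. In the \emph{non-lattice case} $|\e e^{it\cdot X}|<1$ for all $t\ne0$, and $\Lambda:=\R^d$. The points $x,y,z$ lie in $\Lambda$, and $\lambda$ is the counting or the Lebesgue measure on $\Lambda$, respectively.

Put $\tau^+:=\min\{n\ge1:S_1(n)>0\}$. Let $\chi_i^+$ be independent copies of $S_1(\tau^+)$, and let $\chi_i^-$ be independent copies of $-S_1(\tau_0)$. For $u>0$ set
\[
H(u):=\sum_{k\ge0}\pr(\chi_1^++\cdots+\chi_k^+<u),\qquad
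V(u):=\sum_{k\ge0}\pr(\chi_1^-+\cdots+\chi_k^-<u),
\]
and let $V(0):=1$. These functions are regularly varying of indices $\alpha_+:=\alpha\rho$ and $\alpha_-:=\alpha(1-\rho)$. Let $\overline H(u)$ be $H(u)$ in the lattice case and $\int_u^{u+1}H(v)dv$ in the non-lattice case, so that $\overline H\asymp H$. The effect of the boundary at scale $s\ge1$ is measured by
\[
W_{x,y}(s):=V(x_1\wedge s)\,\overline H(y_1\wedge s).
\]

The closest earlier result is due to Denisov and Wachtel~\cite[Theorem~5]{DW24}. They assume that $\alpha<2$ and
\begin{equation}\label{eq:DW}
\pr(X\in z+\Delta)\le\frac{C}{A(|z|)|z|^d},\qquad |z|\ge1.
\end{equation}
They then find the asymptotics of $G(x,y)$ for $x_1,y_1=o(r)$, together with the bound $G(x,y)\le CV(x_1)H(y_1)r^{-d}$. (Our $V$ is the left-continuous version of theirs.) Lattice walks with finite variance were studied under additional moment assumptions by Uchiyama~\cite{U14} and by Duraj, Raschel, Tarrago and Wachtel~\cite{DRTW}. These papers give sufficient conditions on $X$. We replace~\eqref{eq:DW} by a necessary and sufficient one, remove the restriction $x_1,y_1=o(r)$, and include $\alpha=2$.

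\subsection{Main results.}
The limiting kernel is described by a local limit theorem. Its boundary cases are Theorems~2 and~3 of~\cite{DW24}, and for $d=1$ see~\cite{VW09,Doney12,CC13}. We need all regimes at once, with a jointly continuous limit, so we include a proof. Let
\[
\mathcal E:=\{(a,\xi)\in[0,\infty]\times\R^d:\ a+\xi_1\ge0\}.
\]

\begin{theorem}\label{thm:llt}
There are a constant $\kappa>0$ and a continuous function $\Psi$ on $\mathcal E$, both determined by the law of $\zeta$, such that $V(s)H(s)\sim\kappa A(s)$ as $s\to\infty$ and
\[
\frac{nc_n^d\,p_n(x,y)}{W_{x,y}(c_n)}\to\Psi(a,\xi)
\quad\text{whenever }n\to\infty\text{ and }\Big(\frac{x_1}{c_n},\frac z{c_n}\Big)\to(a,\xi)\in\mathcal E.
\]
If $0<a<\infty$ and $b:=a+\xi_1>0$, then
\[
\Psi(a,\xi)=\frac{q_1(ae_1,ae_1+\xi)}{\kappa(a\wedge1)^{\alpha_-}(b\wedge1)^{\alpha_+}},
\]
where $q_t$ is the transition density of $Z$ killed on leaving the half space. Moreover, $\Psi(\infty,\xi)=g(\xi)/\kappa$, and $\Psi(0,\xi)=g(\xi)$ if $\xi_1=0$.
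\end{theorem}

The next bound separates the boundary from the large jumps. In contrast to \cite[Theorem~4]{DW24}, it requires nothing beyond our standing assumptions. Put $F_n(du):=\pr(X\in du,|X|>c_n)$.

\begin{theorem}\label{thm:lld}
There are constants $C,D$ such that, for all $x,y$ and $n\ge1$,
\[
p_n(x,y)\le C\,\frac{W_{x,y}(c_n)}{nc_n^d}\,Q_n(z),\qquad
Q_n(z):=\sum_{k\ge0}\frac{(Dn)^k}{k!}\int e^{-|z-u|/c_n}F_n^{*k}(du).
\]
The functions $Q_n$ are uniformly bounded.
\end{theorem}

We turn to the Green function. Let $\mathcal K$ be the compact set of all $(a,\theta)\in\mathcal E$ with $|\theta|=1$. If $\alpha=d=2$, the free walk may be recurrent. \emph{In this case only}, we fix an arbitrary $a^*\ge2$, consider only pairs with $x_1\le a^*r$, and restrict $\mathcal K$ to $a\le a^*$. For $(a,\theta)\in\mathcal K$ and $b=a+\theta_1$ define, with $0/0:=1$,
\begin{equation}\label{eq:K}
K(a,\theta):=\alpha\int_0^\infty
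\Big(\frac{a\wedge s}{a\wedge1}\Big)^{\alpha_-}\Big(\frac{b\wedge s}{b\wedge1}\Big)^{\alpha_+}
\Psi\Big(\frac as,\frac\theta s\Big)\frac{ds}{s^{d+1}}\in[0,\infty].
\end{equation}
Let $G_Z=\int_0^\infty q_t\,dt$ be the Green function of $Z$ in the half space, which is studied in~\cite{TT08}. Theorem~\ref{thm:llt} and scaling give
\begin{equation}\label{eq:Kvalues}
K(a,\theta)=
\begin{cases}
\kappa^{-1}(a\wedge1)^{-\alpha_-}(b\wedge1)^{-\alpha_+}G_Z(ae_1,ae_1+\theta),&0<a,b<\infty,\\[2pt]
\alpha\int_0^\infty g(t\theta)t^{d-1}dt,&a=b=0,\\[2pt]
\kappa^{-1}\alpha\int_0^\infty g(t\theta)t^{d-\alpha-1}dt,&a=\infty.
\end{cases}
\end{equation}

For a positive non-decreasing function $w$ on $[1,\infty)$ put
\[
J_w(z,t):=\sum_{n\ge1:\,c_n\le t}\frac{w(c_n)}{c_n^d}\,\pr(|X-z|\le c_n).
\]
Define $w_z\equiv1$ if $z_1=0$, and otherwise
\[
w_z(s):=\frac{H(z_1\wedge s)}{H(z_1)}\ \text{ if }z_1>0,\qquad
w_z(s):=\frac{V(|z_1|\wedge s)}{V(|z_1|)}\ \text{ if }z_1<0.
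\]
Our condition reads
\begin{equation}\label{C}\tag{C}
\lim_{\delta\downarrow0}\limsup_{|z|\to\infty}\,|z|^dJ_{w_z}(z,\delta|z|)=0.
\end{equation}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If~\eqref{C} holds, then $K$ is finite and continuous on $\mathcal K$ and, as $r=|y-x|\to\infty$,
\begin{equation}\label{eq:G}
G(x,y)=\frac{V(x_1\wedge r)\overline H(y_1\wedge r)}{r^d}
\Big(K\Big(\frac{x_1}r,\frac{y-x}r\Big)+o(1)\Big)
\end{equation}
uniformly in $x$ and $y$. If also $\alpha<d$, then $G(x,y)\le CW_{x,y}(r\vee1)(r\vee1)^{-d}$ for all $x,y$.
\item Let $g(0)>0$. Then $\inf K>0$. If $K$ is finite and continuous, and~\eqref{eq:G} holds uniformly over the pairs with $x_1\wedge y_1=1$, then~\eqref{C} holds.
\end{enumerate}
\end{theorem}

Thus~\eqref{C} is necessary and sufficient when $g(0)>0$. This positivity holds if $\zeta$ is symmetric, and also if $\alpha>1$, see~\cite{Taylor}.

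Theorem~\ref{thm:main} will follow from a criterion for individual sequences of pairs $(x,y)$. Such a sequence has \emph{direction} $(a,\theta)\in\mathcal K$ if $r\to\infty$ and $(x_1/r,z/r)\to(a,\theta)$. We call it \emph{regular} if, in addition,
\[
\frac{r^dG(x,y)}{W_{x,y}(r)}\to K(a,\theta)<\infty.
\]
Consider the condition
\begin{equation}\label{B}\tag{B}
\lim_{\delta\downarrow0}\limsup_{|z|\to\infty}\frac{|z|^d}{A(|z|)}J_A(z,\delta|z|)=0,
\end{equation}
which involves no boundary. We shall see that it follows from~\eqref{C}, and that it always holds if $\alpha>d/2$.

\begin{theorem}\label{thm:seq}
Take a sequence of pairs which has a direction, and consider along it the relation
\begin{equation}\label{J}\tag{J}
\lim_{\delta\downarrow0}\limsup\frac{r^d}{W_{x,y}(r)}J_{W_{x,y}}(z,\delta r)=0.
\end{equation}
If~\eqref{B} and~\eqref{J} hold, then the sequence is regular. If $g(0)>0$ and the sequence is regular, then~\eqref{J} holds.
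\end{theorem}

Denote by (C$_0$) the requirement that~\eqref{C} hold along every sequence with $z_1=o(|z|)$. In the range considered in~\cite{DW24} we obtain the following.

\begin{corollary}\label{cor:bd}
Assume~\eqref{B} and {\rm(C$_0$)}. Then $K(0,\cdot)$ is finite and continuous on $\{\theta_1=0\}$, and for $r\to\infty$ and $x_1,y_1=o(r)$,
\[
G(x,y)=\frac{V(x_1)\overline H(y_1)}{r^d}\Big(\alpha\int_0^\infty g(t\theta)t^{d-1}dt+o(1)\Big),
\qquad\theta=\frac{z-z_1e_1}{|z-z_1e_1|}.
\]
If $g(0)>0$, then this conclusion implies {\rm(C$_0$)}.
\end{corollary}

\begin{corollary}\label{cor:suff}
Each of the following implies~\eqref{C}.
\begin{enumerate}
\item[(a)] For some $\gamma>d-\alpha$ and all $1\le s\le|z|/2$,
\[
\pr(|X-z|\le s)\le\frac{C}{A(|z|)}\Big(\frac s{|z|}\Big)^\gamma.
\]
\item[(b)] $\pr(|X|>t)\sum_{n:\,c_n\le t}c_n^{-d}=o(t^{-d})$ as $t\to\infty$.
\end{enumerate}
Condition~\eqref{B} holds if {\rm(a)} holds with some $\gamma>d-2\alpha$. In particular, it holds whenever $\alpha>d/2$.
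\end{corollary}

\begin{corollary}\label{cor:srt}
Let $\alpha<d$ and $U(z):=\sum_{n\ge0}\pr(S(n)\in z+\Delta)$. If~\eqref{B} holds, then $u(\theta):=\alpha\int_0^\infty g(t\theta)t^{d-\alpha-1}dt$ is finite and continuous on the unit sphere, and
\[
U(z)=\frac{A(|z|)}{|z|^d}\Big(u\Big(\frac z{|z|}\Big)+o(1)\Big),\qquad|z|\to\infty.
\]
If $g(0)>0$, then this conclusion implies~\eqref{B}.
\end{corollary}

\subsection{Discussion.}
\begin{remark}
Assumption~\eqref{eq:DW} gives (a) with $\gamma=d$, so the main theorem of~\cite{DW24} is a special case of Theorem~\ref{thm:main}. The exponent $d-\alpha$ in (a) is optimal. For $\alpha<2$, let $\pr(X=z)$, $z\in\Z^d$, be proportional to
\[
(1+|z|)^{-d-\alpha}+|z|^{-d}\,\mathrm I\{z=\pm2^je_2\text{ for some }j\ge0\}.
\]
The limit is isotropic and (a) holds with $\gamma=d-\alpha$, so~\eqref{B} holds. The term $n=1$ shows that (C$_0$) fails along $z=2^je_2$. Hence this walk satisfies the strong renewal theorem in the whole space, but not the boundary formula.

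As a second example, take independent coordinates with $\pr(X_i=k)$ proportional to $(1+|k|)^{-1-\alpha}$, $\alpha<2$. Then~\eqref{eq:DW} fails. However, (a) holds with $\gamma=1$, and the matching lower bound holds on the axis $\Z e_2$. So~\eqref{C} holds exactly when $\alpha>d-1$, that is, when $d=2$ and $\alpha>1$.
\end{remark}

\begin{remark}
For finite variance, (b) means that $\pr(|X|>t)=o(t^{-d})$ if $d\ge3$, and that $\pr(|X|>t)=o(1/(t^2\log t))$ if $d=2$. The half-space theorem in~\cite[Theorem~2]{DRTW} assumes $\e|X|^{d+1}<\infty$. Theorem~\ref{thm:main} also covers infinite variance with a Gaussian limit, a case left aside in~\cite{DW24}.
\end{remark}

\begin{remark}
For unrestricted walks on the line, the strong renewal theorem was characterised by Caravenna and Doney~\cite{CD19}, and our conditions are modelled on theirs. For $d\ge2$, sufficient conditions are due to Williamson~\cite{Will68}, Chi~\cite{Chi} and Berger~\cite{Berger}. Chi's condition is the closest to~\eqref{B}; roughly, it has a supremum over $z$ inside the sum defining $J_A$. Corollary~\ref{cor:srt} is a multivariate counterpart of the result of~\cite{CD19}, for convergence that is uniform in the direction.

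Two questions are not settled here. We do not prove necessity when $g(0)=0$. Also, for $\alpha\le d/2$ we characterise the boundary formula taken alone only among the walks satisfying~\eqref{B}.
\end{remark}

As in~\cite{GL62,Will68,Chi,CD19}, we split the Green function into small and large times, and obtain necessity from paths with one big jump. The use of time reversal together with Stone's theorem comes from~\cite{DW15,DW24}. The product form in Theorem~\ref{thm:lld} is suggested by Dirichlet heat kernel estimates such as those of~\cite{BGR}. Small times are controlled by an induction in Section~\ref{sec:small}. An induction is also used in~\cite{DW24}, but there it bounds each $p_n$ pointwise. Ours runs over the number of big jumps and is applied after summation over $n$, which is why no pointwise assumption is needed.

\section{Preliminary bounds}

Constants $C$ depend only on the law of $X$, on $A$ and on $a^*$, unless a subscript indicates otherwise. We write $f\gtrsim h$ for $f\ge h/C$. Potter's bounds and Karamata's theorem~\cite{BGT} are used without comment. Put
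\[
\widehat\tau_u:=\min\{n\ge1:u-S_1(n)\le0\},\quad
h_n(u):=\pr(\tau_{ue_1}>n),\quad \widehat h_n(u):=\pr(\widehat\tau_u>n).
\]
Besides the convergence of $S(\lfloor nt\rfloor)/c_n$ to $Z(t)$ in the Skorokhod space, we use the following known facts.

\smallskip\noindent
(P1) By the criteria for domains of attraction~\cite{Rv62}, see also~\cite[Section~3.1]{Chi},
\[
\pr(|X|>c_n)+c_n^{-2}\e[|X|^2;|X|\le c_n]+c_n^{-1}\big|\e[X;|X|\le c_n]\big|\le C/n.
\]
In particular, $\pr(|X|>s)\le C/A(s)$ for $s\ge1$.

\smallskip\noindent
(P2) By the local limit theorems of~\cite{Rv62,Stone},
\[
\sup_B\Big|c_n^d\,\pr(S(n)\in B)-\int_Bg(v/c_n)\lambda(dv)\Big|\to0,
\]
where $B$ ranges over products of intervals of length at most one. We call such sets boxes. (One passes from cubes to boxes by approximating a box by unions of small cubes.) In particular, $\pr(S(n)\in B)\le Cc_n^{-d}$.

\smallskip\noindent
(P3) The tails $\pr(\tau_0>n)$ and $\pr(\tau^+>n)$ are regularly varying of indices $\rho-1$ and $-\rho$, and $n\pr(\tau_0>n)\pr(\tau^+>n)\to\sin(\pi\rho)/\pi$. There are $C_\pm\in(0,\infty)$ with
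\[
V(c_n)\pr(\tau_0>n)\to C_-,\qquad H(c_n)\pr(\tau^+>n)\to C_+.
\]
If $u=o(c_n)$, then $h_n(u)\sim V(u)\pr(\tau_0>n)$. Moreover, given $\tau_{ue_1}>n$, the variable $S_1(n)/c_n$ converges in law to the endpoint of the meander of $Z_1$, which is strictly positive. For $u>0$ the same holds for $-S$, with $\widehat\tau_u$, $H$, $\tau^+$ in place of $\tau_{ue_1}$, $V$, $\tau_0$. See~\cite[Corollary~3 and Section~3]{Doney12} and~\cite[Lemma~13]{VW09}. The tail estimate in~\cite{Doney12} concerns closed half-lines. Its uniformity allows one to take left limits in the level, and weak and strict ladder quantities are asymptotically proportional.

\smallskip
By (P3), $V(s)H(s)\sim\kappa A(s)$ with $\kappa:=\pi C_-C_+/\sin(\pi\rho)$.

We also use the following elementary principle, referred to as \emph{continuous convergence}. Suppose that a quantity has a finite limit $f(p)$ along every sequence whose parameter tends to $p$, and that every $p$ in a metric space is attained in this way. Then, by a diagonal argument, $f$ is continuous and the convergence is uniform on compact sets.

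\begin{lemma}\label{lem:surv}
Let $\nu=\frac12\min\{\rho,1-\rho\}$. Uniformly in $u$, $n\ge1$ and $0\le j\le n$,
\[
h_n(u)\asymp\frac{V(u\wedge c_n)}{V(c_n)},\quad
h_j(u)\le C\Big(\frac n{j\vee1}\Big)^{1-\nu}h_n(u),\quad
\sum_{i<j}h_i(u)\le Cn\Big(\frac jn\Big)^\nu h_n(u).
\]
The same holds for $\widehat h$ and $H$. In particular,
\begin{equation}\label{eq:hh}
h_n(x_1)\widehat h_n(y_1)\asymp h_n(x_1)\widehat h_n(y_1+1)\asymp W_{x,y}(c_n)/n.
\end{equation}
\end{lemma}

\begin{proof}
If $n\to\infty$ and $u/c_n\to a\in[0,\infty]$, then $h_n(u)V(c_n)/V(u\wedge c_n)$ has a finite positive limit. This follows from (P3) when $a=0$, and from the functional limit theorem when $a>0$. For fixed $n$ we have $\pr(X_1>0)^n\le h_n(u)\le1$. Compactness of $[0,\infty]$ now gives the first estimate. It implies $h_j(u)/h_n(u)\le CV(c_n)/V(c_{j\vee1})$, and $V(c_n)$ is regularly varying of index $1-\rho$. This gives the second estimate and, by summation, the third. The proof for $\widehat h$ is the same.
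\end{proof}

Put $M(j):=\max_{i\le j}|X(i)|$.

\begin{lemma}\label{lem:trunc}
Let $\sigma$ be a stopping time, $0\le j\le n$, and $q:=n^{-1}\sum_{i<j}\pr(\sigma>i)$. For $\eta>0$ and $v\in\R^d$,
\begin{align}
\e\big[e^{2|S(j)|/c_n};\sigma>j,M(j)\le c_n\big]&\le C(\pr(\sigma>j)+q),\label{eq:t1}\\
\pr(|S(j)|>\eta c_n,\sigma>j)&\le C_\eta q,\label{eq:t2}\\
\pr(S(j)\in v+\Delta,M(j)\le c_n)&\le Cc_{j\vee1}^{-d}e^{-|v|/c_n}.\label{eq:t3}
\end{align}
\end{lemma}

\begin{proof}
Let $f(v)=\sum_{i=1}^d(\cosh(2\sqrt d\,v_i/c_n)-1)$. Taylor's formula and (P1) give
\[
\e[f(v+X);|X|\le c_n]\le f(v)+\frac Cn(f(v)+1).
\]
Hence the numbers $a_i=\e[f(S(i));\sigma>i,M(i)\le c_n]$ satisfy
\[
a_0=0,\qquad a_{i+1}\le(1+C/n)a_i+(C/n)\pr(\sigma>i),
\]
so $a_j\le Cq$. Now~\eqref{eq:t1} follows from $e^{2|v|/c_n}\le C(f(v)+1)$. The bound~\eqref{eq:t2} follows from Markov's inequality and
\[
\pr(\sigma>j,M(j)>c_n)\le\pr(|X|>c_n)\sum_{i<j}\pr(\sigma>i)\le Cq.
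\]

For $j\le1$, \eqref{eq:t3} follows from~\eqref{eq:t1}. For $j\ge2$, split $S(j)$ into two halves. On the event in~\eqref{eq:t3}, one half has norm at least $(|v|-\sqrt d)/2$. Apply~\eqref{eq:t1} with $\sigma=\infty$ to that half, and (P2) to the other.
\end{proof}

\section{Normal and small deviations: proof of Theorem~\ref{thm:llt}}

\begin{lemma}\label{lem:weak}
Let $k/n\to t\in(0,1)$ and $x_1/c_n\to a\in[0,\infty]$. Then
\[
\frac{V(c_n)}{V(x_1\wedge c_n)}\,\pr\Big(\frac{S(k)}{c_n}\in\cdot\,,\ \tau_x>k\Big)
\]
converges weakly to a finite measure $\mu_{a,t}$. This measure is determined by $a$, $t$ and the law of $\zeta$, and its mass $|\mu_{a,t}|$ is continuous in $(a,t)$. The same holds for $-S$, $\widehat\tau$ and $H$, with limits $\widehat\mu_{a,t}$. The constants $C_\pm$ and $\kappa$ are determined by the law of $\zeta$.
\end{lemma}

\begin{proof}
For $a>0$ the convergence is the functional limit theorem. For $a=0$ the masses converge to $C_-t^{\rho-1}$ by (P3). By continuous convergence the limiting mass is continuous in $(a,t)$. Letting $a\downarrow0$ shows that $C_-$ is determined by $\zeta$.

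Let $a=0$. Tightness follows from Lemma~\ref{lem:surv} and~\eqref{eq:t2}, applied with a large multiple of $n$ in place of $n$. Take a bounded Lipschitz function $f$, and let $j=\lfloor\varepsilon n\rfloor$ with $\varepsilon<t$. By~\eqref{eq:t2} and Lemma~\ref{lem:surv}, replacing $S(k)$ by $S(k)-S(j)$ changes $\e[f(S(k)/c_n);\tau_x>k]$ by at most
\[
C_f(\eta+C_\eta\varepsilon^\nu)h_n(x_1)
\]
for every $\eta>0$. After this replacement the expectation equals
\[
\e\Big[\varphi_n\Big(\frac{x_1+S_1(j)}{c_n}\Big);\tau_x>j\Big],\qquad
\varphi_n(u)=\e\Big[f\Big(\frac{S(k-j)}{c_n}\Big);\tau_{uc_ne_1}>k-j\Big].
\]
By the functional limit theorem, the bounded functions $\varphi_n$ converge locally uniformly on $(0,\infty)$ to a continuous limit. By (P3), the last expectation multiplied by $V(c_n)/V(x_1)$ therefore has a limit, which is determined by $f,\varepsilon,t$ and $\zeta$. Let $\varepsilon\to0$ and then $\eta\to0$. The proof for $-S$ is the same.
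\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
Write $W=W_{x,y}$ and $b=a+\xi_1$. Fix $\varepsilon\in(0,1/4)$ and put $k=\lfloor n/2\rfloor$, $m=\lfloor\varepsilon n\rfloor$, $l=n-k-m$. Let $Y(j)=S(n)-S(n-j)$, and let $\sigma_u$ be the first $j\ge1$ with $u-Y_1(j)\le0$. If $x+S(n)=v$, then $x+S(n-j)=v-Y(j)$.

Let $p_n^\varepsilon$ be the probability that $x+S(n)\in y+\Delta$ and that $x_1+S_1(j)>0$ for $1\le j\le k$ and for $k+m\le j\le n$. Thus
\[
p_n^\varepsilon=\pr(\tau_x>k,\ x+S(n)\in B),\qquad B=\{v\in y+\Delta:\sigma_{v_1}>l\}.
\]
The set $B$ is a box determined by the last $l$ increments, and it is empty unless $\sigma_{y_1+1}>l$. We apply (P2) to the $m$ middle increments, and then Fubini's theorem and~\eqref{eq:hh}:
\[
c_m^dp_n^\varepsilon=\int_{y+\Delta}\e\Big[g\Big(\frac{v-x-S(k)-Y(l)}{c_m}\Big);\tau_x>k,\sigma_{v_1}>l\Big]\lambda(dv)+o\Big(\frac{W(c_n)}n\Big).
\]
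Note that $\int_{y+\Delta}H(v_1\wedge c_n)\lambda(dv)\sim\overline H(y_1\wedge c_n)$. Lemma~\ref{lem:weak}, which applies uniformly in $v\in y+\Delta$, gives
\[
\frac{nc_n^dp_n^\varepsilon}{W(c_n)}\to\Psi_\varepsilon(a,\xi):=
\frac1{\kappa\varepsilon^{d/\alpha}}\iint g\Big(\frac{\xi-u+u'}{\varepsilon^{1/\alpha}}\Big)\mu_{a,1/2}(du)\,\widehat\mu_{b,1/2-\varepsilon}(du').
\]

Next,
\[
0\le p_n^\varepsilon-p_n(x,y)\le\pr(\tau_x>\lfloor n/4\rfloor,\ x+S(n)\in B'),
\]
where $B'=\{v\in y+\Delta:l<\sigma_{v_1}\le l+m\}$. This is a box determined by the last $n-k$ increments, and it too is empty unless $\sigma_{y_1+1}>l$. Applying (P2) to the increments with indices in $(\lfloor n/4\rfloor,k]$, we bound the right-hand side by
\[
\frac{Ch_n(x_1)}{c_n^d}\int_{y+\Delta}\big(\widehat h_l(v_1)-\widehat h_{l+m}(v_1)\big)\lambda(dv)+o\Big(\frac{W(c_n)}{nc_n^d}\Big).
\]
Therefore
\[
\limsup\frac{nc_n^d\,(p_n^\varepsilon-p_n(x,y))}{W(c_n)}\le C\big(|\widehat\mu_{b,1/2-\varepsilon}|-|\widehat\mu_{b,1/2}|\big),
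\]
which tends to zero with $\varepsilon$. Hence the limit in the theorem exists and equals $\lim_{\varepsilon\to0}\Psi_\varepsilon(a,\xi)$. It is determined by $\zeta$, and it is continuous by continuous convergence.

For $a,b>0$, sum the local asymptotics over unit cubes filling a region of size $c_n$ and compare with the functional limit theorem. This identifies $\Psi$ for $0<a<\infty$ and for $a=\infty$.

It remains to find $\Psi(0,\xi)$ for $\xi_1=0$. Since $\Psi$ depends only on $\zeta$, we may use any lattice walk attracted to $\zeta$. Such a walk exists.
\begin{itemize}
\item If $\alpha<2$, take as increment the coordinatewise integer part of $\zeta+U$, where $U$ is independent of $\zeta$ and uniform on $\Delta$. It differs from $\zeta$ by a bounded centred vector, and it charges all vertices of some unit cube.
\item If $\alpha=2$, write the covariance matrix of $\zeta$ as a finite sum $\sum_v\beta_vvv^{\mathsf T}$ with $\beta_v>0$, over vectors $v\in\Z^d$ that include $e_1,\ldots,e_d$. This is possible because the convex cone generated by the matrices $vv^{\mathsf T}$ is dense in the positive semidefinite cone, and so contains its interior. Put small masses proportional to $\beta_v$ at $\pm v$, and the remaining mass at $0$.
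\end{itemize}
An integer sequence with sum $1$ has exactly one cyclic shift with all partial sums positive~\cite{Raney}. Hence $p_n(0,y)=n^{-1}\pr(S(n)=y)$ when $y_1=1$. Since $V(0)H(1)=1$, (P2) gives $\Psi(0,\xi)=g(\xi)$.
\end{proof}

\section{Large deviations: proof of Theorem~\ref{thm:lld}}

Call $X(i)$ big if $|X(i)|>c_n$, and put $m=\lfloor n/4\rfloor$. We decompose $p_n(x,y)$ according to the times $t_1<\cdots<t_k$ and the values $u_1,\ldots,u_k$ of the big increments. Let $u=u_1+\cdots+u_k$ and
\[
i=(t_1-1)\wedge m,\qquad j=(n-t_k)\wedge m,
\]
with $i=j=m$ if $k=0$. The other increments fall into three groups: the first $i$, the last $j$, and the remaining $\ell\ge n/2-k$. Denote the sums of these groups by $\Sigma_1$, $\Sigma_2$ and $\Sigma_3$.

On the event defining $p_n(x,y)$ we have $\tau_x>i$. The last $j$ increments, read backwards, satisfy $\widehat\tau_{y_1+1}>j$. Finally, $\Sigma_3\in z-u-\Sigma_1-\Sigma_2+\Delta$.

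If $k\le n/4$, then $\ell\ge n/4$. If $k>n/4$, then $c_n\le C^k$. In both cases $c_{\ell\vee1}^{-d}\le C^{k+1}c_n^{-d}$. By~\eqref{eq:t3}, given $\Sigma_1$ and $\Sigma_2$, the probability that the third group contains no big increment and has the required sum is at most
\[
C^{k+1}c_n^{-d}\,e^{-|z-u|/c_n}\,e^{|\Sigma_1|/c_n}\,e^{|\Sigma_2|/c_n}.
\]
We integrate over the first two groups using~\eqref{eq:t1}. By Lemma~\ref{lem:surv}, the term $q$ there is at most $Ch_n(x_1)\le Ch_i(x_1)$ for the first group, and likewise for the second. So the given times contribute at most
\[
C^{k+1}c_n^{-d}\,h_i(x_1)\widehat h_j(y_1+1)\int e^{-|z-u|/c_n}F_n^{*k}(du).
\]

It remains to sum over the times. We omit the arguments of $h$ and $\widehat h$. Lemma~\ref{lem:surv} gives $h_m\le Ch_n$ and $\sum_{t=1}^nh_{(t-1)\wedge m}\le Cnh_n$, and the same for $\widehat h$. For $k=1$ at least one of $i,j$ equals $m$. For $k\ge2$ there are at most $n^{k-2}/(k-2)!$ choices of $t_2,\ldots,t_{k-1}$. Hence, for every $k\ge0$,
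\[
\sum_{t_1<\cdots<t_k}h_i\widehat h_j\le C^{k+1}\frac{n^k}{k!}\,h_n\widehat h_n.
\]
Together with~\eqref{eq:hh}, this proves the bound. By (P1), $Q_n\le\exp(Dn\pr(|X|>c_n))\le C$.\qed

\section{Contribution of small times}\label{sec:small}

\subsection{Upper bound.}
Let $Q_n^N$ be the sum of the terms with $k\le N$ in $Q_n$. Put
\[
R_w(z,t):=\sum_{n:\,c_n\le t}\frac{w(c_n)}{nc_n^d}Q_n(z),
\]
and define $R_w^N$ in the same way using $Q_n^N$. Note that $R_A(z,t)=\sum_{n:\,c_n\le t}c_n^{-d}Q_n(z)$.

\begin{lemma}\label{lem:rec}
There is $\eta\in(0,1)$ such that, for all $N\ge1$ and $c_n\le r=|z|$,
\[
Q_n^N(z)\le C\Big(\frac{c_n}r\Big)^{d+1}+Dn\int_{|u|>\eta r}Q_n^{N-1}(z-u)\,\pr(X\in du).
\]
\end{lemma}

\begin{proof}
Let $j=\lceil4(d+1)/\alpha\rceil$, $\eta=1/(4j)$, $s=c_n$ and $t=\sqrt{rs}$. Write the $k$th term as an integral over $u_1,\ldots,u_k$. By symmetry, the part where some $|u_i|>\eta r$ is at most $k$ times the part where $|u_1|>\eta r$. Summing over $k\le N$ gives the second term of the bound.

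Now let all $|u_i|\le\eta r$. If $\sum|u_i|\le r/2$, the integrand is at most $e^{-r/(2s)}$. Otherwise either $k>r/(4t)$, or at least $j$ of the $|u_i|$ exceed $t$. The measure $DnF_n$ has bounded mass. So these three cases contribute at most
\[
Ce^{-r/(2s)}+Ce^{-r/(4t)}+C\big(n\pr(|X|>t)\big)^j.
\]
Finally, $r/t=\sqrt{r/s}$ and $n\pr(|X|>t)\le CA(s)/A(t)\le C(s/r)^{\alpha/4}$.
\end{proof}

\begin{proposition}\label{prop:upper}
Assume~\eqref{B}. Consider a sequence of points $z$ with $r=|z|\to\infty$, and a sequence of positive non-decreasing functions $w$. Then
\[
\lim_{\delta\downarrow0}\limsup\frac{r^dJ_w(z,\delta r)}{w(r)}=0
\quad\Longrightarrow\quad
\lim_{\delta\downarrow0}\limsup\frac{r^dR_w(z,\delta r)}{w(r)}=0.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a recursive inequality.} Write $\langle v\rangle=|v|\vee1$ and
\[
\Gamma_N:=\sup_{v\in\Lambda}\frac{\langle v\rangle^d}{A(\langle v\rangle)}R_A^N(v,\langle v\rangle).
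\]
Since $Q_n^0(v)\le C(c_n/\langle v\rangle)^d$, we have $\Gamma_0<\infty$. Choose $L\ge2$ such that, for every $t\ge1$, the interval $[t,Lt]$ contains at least $A(t)$ of the numbers $c_n$. For non-decreasing $w$ we then have
\begin{equation}\label{eq:block}
\frac{w(t)A(t)}{t^d}\le L^d\sum_{n:\,t\le c_n\le Lt}\frac{w(c_n)}{c_n^d}.
\end{equation}

Let $0<\delta<\gamma<1$ and $r\ge1/\delta$. Lemma~\ref{lem:rec} and the bound $\sum_{n:\,c_n\le t}c_n/n\le Ct$ give
\[
R_w^N(z,\delta r)\le C\delta\frac{w(r)}{r^d}+D\int_{|u|>\eta r}T(z-u)\,\pr(X\in du),
\]
where $T(v)=\sum_{n:\,c_n\le\delta r}w(c_n)c_n^{-d}Q_n^{N-1}(v)$. If $|v|\le\gamma r$, we split this sum at $t=\langle v\rangle$ and use~\eqref{eq:block}:
\begin{align*}
T(v)&\le\Gamma_{N-1}\frac{w(t)A(t)}{t^d}+C\sum_{n:\,t<c_n\le\delta r}\frac{w(c_n)}{c_n^d}\\
&\le C(1+\Gamma_{N-1})\sum_{n:\,|v|\le c_n\le L\gamma r}\frac{w(c_n)}{c_n^d}.
\end{align*}
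With $v=z-X$, the expectation of the last sum is exactly $J_w(z,L\gamma r)$. If $|v|>\gamma r$, we use $T(v)\le w(\delta r)R_A^{N-1}(v,\delta r)$. Putting $E=\{u:|u|>\eta r,\ |z-u|>\gamma r\}$, we arrive at
\begin{multline}\label{eq:key}
R_w^N(z,\delta r)\le C\delta\frac{w(r)}{r^d}+C(1+\Gamma_{N-1})J_w(z,L\gamma r)\\
+Dw(\delta r)\int_ER_A^{N-1}(z-u,\delta r)\,\pr(X\in du).
\end{multline}
On $E$ the numbers $|z-u|$ and $|u|$ are comparable, with constants depending on $\gamma$. Decomposing $\{|u|>\eta r\}$ into dyadic shells and using (P1), we get
\begin{equation}\label{eq:far}
\int_E\frac{A(|z-u|)}{|z-u|^d}\,\pr(X\in du)\le\frac{C_\gamma}{r^d}.
\end{equation}

\emph{Step 2: the case $w=A$.} On $E$ we have $\delta r\le|z-u|$. So~\eqref{eq:key}, \eqref{eq:far} and the definition of $\Gamma_{N-1}$ yield
\begin{equation}\label{eq:keyA}
\frac{r^dR_A^N(z,\delta r)}{A(r)}\le C\delta+C(1+\Gamma_{N-1})\frac{r^dJ_A(z,L\gamma r)}{A(r)}+C_\gamma\Gamma_{N-1}\frac{A(\delta r)}{A(r)}.
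\end{equation}
By~\eqref{B} we can fix $\gamma$, then $\delta$, and then $r_0$, all independent of $N$, so that the right-hand side is at most $C+\Gamma_{N-1}/2$ for $r\ge r_0$. Since $Q_n\le C$, the indices with $\delta r<c_n\le r$ contribute at most $C\delta^{-d}A(r)r^{-d}$ to $R_A^N(z,r)$. For the same reason, the points with $|z|<r_0$ contribute only a constant to $\Gamma_N$. Hence $\Gamma_N\le C+\Gamma_{N-1}/2$, and so $\sup_N\Gamma_N<\infty$.

We may now let $N\to\infty$ in~\eqref{eq:keyA}, with $\delta<\gamma$ arbitrary again. Letting $r\to\infty$, then $\delta\to0$, and then $\gamma\to0$, we conclude that
\[
\varepsilon(\delta):=\limsup_{|z|\to\infty}\frac{|z|^dR_A(z,\delta|z|)}{A(|z|)}\to0\quad\text{as }\delta\to0.
\]

\emph{Step 3: general $w$.} Let $N\to\infty$ in~\eqref{eq:key}. On $E$ we have $\delta r\le(\delta/\gamma)|z-u|$, and $|z-u|\to\infty$ uniformly. By~\eqref{eq:far} and $w(\delta r)\le w(r)$,
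\[
\limsup\frac{r^dR_w(z,\delta r)}{w(r)}\le C\delta+C\limsup\frac{r^dJ_w(z,L\gamma r)}{w(r)}+C_\gamma\,\varepsilon(\delta/\gamma).
\]
Let $\delta\to0$ and then $\gamma\to0$.
\end{proof}

\subsection{Lower bound.}
\begin{proposition}\label{prop:lower}
Let $g(0)>0$. There are integers $N,n_0$ and a number $\delta_0>0$ such that, for all $n\ge n_0$ and all $x,y$,
\begin{align}
p_{(N+4)n}(x,y)&\gtrsim\frac{W_{x,y}(c_n)}{c_n^d}\,\pr(|X-z|\le c_n)&&\text{if }c_n\le\delta_0r,\label{eq:l1}\\
p_m(x,y)&\gtrsim\frac{W_{x,y}(c_n)}{nc_n^d}&&\text{if }r\le c_n,\ N+2\le\frac mn\le2N+2.\label{eq:l2}
\end{align}
\end{proposition}

\begin{proof}
Throughout the proof $n$ is large. The function $\Psi$ is continuous and $\Psi(\infty,0)>0$. So Theorem~\ref{thm:llt} provides $a_0\ge2$ and $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq:step}
p_m(u,v)\gtrsim c_n^{-d}\quad\text{if }n\le m\le2n,\ u_1\ge a_0c_n,\ |v-u|\le\varepsilon c_n.
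\end{equation}

\emph{Step 1: leaving the boundary.} Let $n\le k\le2n$. The events $\{\tau_x>k\}$ and $\{S_1(k)\ge(a_0+2)c_n\}$ are increasing in the independent variables $X_1(i)$, and $\zeta_1$ is unbounded from above. By Harris' inequality, their intersection has probability $\gtrsim h_n(x_1)$. Apply~\eqref{eq:t2} with a large multiple of $n$ in place of $n$. It shows that $\pr(\tau_x>k,|S(k)|>Lc_n)/h_n(x_1)$ is uniformly small when $L$ is large. So we can fix $L$ such that
\[
E_k:=\{\tau_x>k,\ S_1(k)\ge(a_0+2)c_n,\ |S(k)|\le Lc_n\}
\]
has probability $\gtrsim h_n(x_1)$. In the same way, enlarging $L$ if necessary,
\[
\widehat E:=\{\widehat\tau_{y_1}>n,\ -S_1(n)\ge(a_0+2)c_n,\ |S(n)|\le Lc_n\}
\]
has probability $\gtrsim\widehat h_n(y_1)$. Furthermore,
\[
\pr(\tau_x>k,M(k)>r/2)\le\pr(|X|>r/2)\sum_{i<k}h_i(x_1)\le\frac{Cn}{A(r)}h_n(x_1)\qquad(r\ge2).
\]
Hence, if $\delta_0<1/2$ is small and $c_n\le\delta_0r$, the event $E_k':=E_k\cap\{M(k)\le r/2\}$ also has probability $\gtrsim h_n(x_1)$.

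\emph{Step 2: moving in the interior.} Fix an integer $N\ge2(2L+1)/\varepsilon$. We claim that
\begin{equation}\label{eq:chain}
p_m(u,v)\gtrsim c_n^{-d}
\end{equation}
whenever $Nn\le m\le2Nn$, $u_1\wedge v_1\ge(a_0+1)c_n$ and $|v-u|\le(2L+1)c_n$. Write $m$ as a sum of $N$ integers from $[n,2n]$. Require the walk to be, at the $N-1$ intermediate times, in the balls of radius $\varepsilon c_n/4$ centred at $u+i(v-u)/N$. Each ball contains $\gtrsim c_n^d$ disjoint unit cubes, so~\eqref{eq:chain} follows from $N$ applications of~\eqref{eq:step}.

\emph{Step 3: joining the pieces.} For $n\le k\le2n$ consider the paths of length $(N+4)n$ with the following properties:
\begin{itemize}
\item $E_k'$ occurs and $|X(k+1)-z|\le c_n$;
\item the last $n$ increments, read backwards, satisfy $\widehat E$; denote their sum by $Y$;
\item from time $k+1$ to time $(N+3)n$ the walk $x+S$ stays in the half space, and at time $(N+3)n$ it is in $y-Y+\Delta$.
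\end{itemize}
Such paths stay in the half space and end in $y+\Delta$. They form disjoint events for different $k$, because $k+1$ is the time of the first increment of norm greater than $r/2$.

The position at time $k+1$ is $u=y+S(k)+(X(k+1)-z)$. So~\eqref{eq:chain} applies to this $u$, to $v=y-Y$, and to $m=(N+3)n-k-1\in[Nn,2Nn]$. Summing over $k$, we obtain
\[
p_{(N+4)n}(x,y)\gtrsim n\,h_n(x_1)\widehat h_n(y_1)\,c_n^{-d}\,\pr(|X-z|\le c_n).
\]
By~\eqref{eq:hh}, this is~\eqref{eq:l1}. For~\eqref{eq:l2}, omit the jump. Require $E_n$ for the first $n$ increments and $\widehat E$ for the last $n$, and apply~\eqref{eq:chain} to the $m-2n$ steps in between.
\end{proof}

\section{Asymptotics for the Green function}

We write $W=W_{x,y}$. Let $K_\delta$ be defined by~\eqref{eq:K} with the integral taken over $(\delta,\infty)$.

\begin{lemma}\label{lem:large}
Along a sequence with direction $(a,\theta)$, for every $\delta>0$,
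\begin{equation}\label{eq:large}
\frac{r^d}{W(r)}\sum_{n:\,c_n>\delta r}p_n(x,y)\to K_\delta(a,\theta)<\infty.
\end{equation}
The sequence is regular if and only if
\begin{equation}\label{eq:negl}
\lim_{\delta\downarrow0}\limsup\frac{r^d}{W(r)}\sum_{n:\,c_n\le\delta r}p_n(x,y)=0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $c_n/r\to s\in(0,\infty)$. Theorem~\ref{thm:llt} and the regular variation of $V$ and $H$ give
\[
\frac{r^d\,np_n(x,y)}{W(r)}\to\frac1{s^d}\Big(\frac{a\wedge s}{a\wedge1}\Big)^{\alpha_-}\Big(\frac{b\wedge s}{b\wedge1}\Big)^{\alpha_+}\Psi\Big(\frac as,\frac\theta s\Big),
\]
and the convergence is uniform for $s\in[\delta,T]$. The measures which put mass $1/n$ at the points $c_n/r$ converge vaguely on $(0,\infty)$ to $\alpha\,ds/s$. This settles the range $\delta r<c_n\le Tr$.

For $c_n>Tr\ge r$ we use $p_n(x,y)\le CW(c_n)/(nc_n^d)$, from Theorem~\ref{thm:lld}. We always have $W(c_n)/W(r)\le CA(c_n)/A(r)$. If $\alpha=d=2$, then $W(c_n)\le CW(r)$, because $x_1\le a^*r$. So the upper limit of the normalised sum over $c_n>Tr$ is at most $CT^{\alpha-d}$ if $\alpha<d$, and at most $CT^{-2}$ if $\alpha=d=2$. Letting $T\to\infty$ proves~\eqref{eq:large}.

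Note that $K_\delta\uparrow K$ as $\delta\downarrow0$. For a regular sequence the upper limit in~\eqref{eq:negl} equals $K-K_\delta$, which tends to zero. Conversely, \eqref{eq:large} and~\eqref{eq:negl} show that all limit points of $r^dG(x,y)/W(r)$ lie in $[K_\delta,K_\delta+\epsilon_\delta]$, where $\epsilon_\delta\to0$. Hence $K<\infty$ and the sequence is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
For large $r$ we have $p_0(x,y)=0$, and Theorem~\ref{thm:lld} bounds the sum in~\eqref{eq:negl} by $CR_W(z,\delta r)$. So~\eqref{B} and~\eqref{J} imply~\eqref{eq:negl}, by Proposition~\ref{prop:upper}.

Now let $g(0)>0$. By monotonicity, the terms of $J_W$ with $n<n_0$ are bounded by a constant times the term with $n=n_0$. For $\delta\le\delta_0$ and large $r$, \eqref{eq:l1} therefore gives
\[
J_W(z,\delta r)\le C\sum_{n:\,c_n\le\delta r}p_{(N+4)n}(x,y)\le C\sum_{m:\,c_m\le C\delta r}p_m(x,y).
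\]
Hence~\eqref{eq:negl} implies~\eqref{J}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For all pairs $x,y$ and all $1\le s\le r$,
\begin{equation}\label{eq:weights}
\frac{W_{x,y}(s)}{W_{x,y}(r)}\le Cw_z(s),\qquad\text{and}\qquad
\frac{W_{x,y}(s)}{W_{x,y}(r)}\gtrsim w_z(s)\ \text{ if }x_1\wedge y_1=1.
\end{equation}
The first bound is trivial if $s\ge|z_1|$, since then $w_z(s)=1$. If $s<z_1$, then $y_1\wedge r\ge z_1$, so the ratio is at most $CH(s)/H(z_1)$. The case $s<-z_1$ is symmetric. The second bound follows from $H(u+1)\le CH(u)$ and $V(u+1)\le CV(u)$.

Taking $x_1\ge2r$ in the first bound, we get $A(s)/A(r)\le Cw_z(s)$. Thus~\eqref{C} implies~\eqref{B}. By the first bound again, \eqref{C} implies~\eqref{J} along every sequence. So every sequence with a direction is regular, by Theorem~\ref{thm:seq}. Since $\mathcal K$ is compact, continuous convergence gives the continuity of $K$ and the uniform relation~\eqref{eq:G}. The upper bound on $G$ follows from~\eqref{eq:G} for large $r$. For bounded $r$ and $\alpha<d$, it follows from $G\le1+C\sum_nc_n^{-d}<\infty$ and $W\ge1$.

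Let $g(0)>0$. Summing~\eqref{eq:l2} over $m$, with $n=\lceil A(r)\rceil$, and using~\eqref{eq:large}, we get $K\ge K_1\gtrsim1$.

Finally, suppose that~\eqref{C} fails. Then there are $\epsilon>0$, $\delta_j\to0$ and $z_j$ with $|z_j|\to\infty$ such that $|z_j|^dJ_{w_{z_j}}(z_j,\delta_j|z_j|)\ge\epsilon$. Choose pairs with $y-x=z_j$ and $x_1\wedge y_1=1$, and pass to a subsequence which has a direction. By the second bound in~\eqref{eq:weights} and the monotonicity of $J_w(z,\cdot)$, relation~\eqref{J} fails. By Theorem~\ref{thm:seq} the subsequence is not regular, which contradicts the hypothesis of part~(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bd}]
A sequence with direction $(0,\theta)$, $\theta_1=0$, has $z_1=o(r)$. By~\eqref{eq:weights}, (C$_0$) implies~\eqref{J} along it. Apply Theorem~\ref{thm:seq}, continuous convergence and~\eqref{eq:Kvalues}. For the converse, repeat the last paragraph of the previous proof, taking the $z_j$ from a sequence along which (C$_0$) fails.
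\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:suff}]
Recall that $w_z\le1$, and let $\delta<1/2$. Under (a) with $\gamma>d-\alpha$,
\[
r^dJ_{w_z}(z,\delta r)\le\frac{Cr^{d-\gamma}}{A(r)}\sum_{n:\,c_n\le\delta r}c_n^{\gamma-d},
\]
and the upper limit of the right-hand side is at most $C\delta^{\gamma-d+\alpha}$. In the same way, (a) with $\gamma>d-2\alpha$ bounds the upper limit in~\eqref{B} by $C\delta^{\gamma-d+2\alpha}$. By (P1), (a) always holds with $\gamma=0$, which gives~\eqref{B} for $\alpha>d/2$. Under (b),
\[
J_{w_z}(z,\delta r)\le\pr(|X|>r/2)\sum_{n:\,c_n\le r/2}c_n^{-d}=o(r^{-d}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:srt}]
As $h\to\infty$, $G(he_1,he_1+z)$ increases to $U(z)<\infty$. For each $z$ choose an integer $h\ge r^2+r$ for which the difference is at most $r^{-d}$. If $r\to\infty$ and $z/r\to\theta$, these pairs have direction $(\infty,\theta)$. For them $W(s)\asymp A(s)$ on $[1,r]$ and $W(r)\sim\kappa A(r)$, so~\eqref{J} is~\eqref{B} along the sequence. Both assertions now follow from Theorem~\ref{thm:seq} and~\eqref{eq:Kvalues}, by the compactness arguments used for Theorem~\ref{thm:main}.
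\end{proof}

\end{document}
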